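\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,total={5.5in,8in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Eta}{\mathbf{H}}
\DeclareMathOperator{\pr}{\mathbf{P}}
\DeclareMathOperator{\ex}{\mathbf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\large\bf A short proof of the entropy power inequality over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of a theorem of Gavalakis, Goh, and
Kontoyiannis: If $X,X'$ are independent and identically distributed in $\FF_p$,
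then $\Eta(X+X')\ge \Eta(X)+1/2-o(1)$ as $\Eta(X)$ and $\log p-\Eta(X)$ tend to
infinity. First, an induction compares sums of subsets of $\FF_p$ with sums of
centred real intervals. Next, this comparison is used to replace the summands by
symmetric real random variables, for which the gain of half a bit follows from
subadditivity. No inverse sumset theorem, rearrangement theorem, or earlier
entropy power inequality is invoked. The argument also covers summands with
different distributions, and it removes a logarithmic factor from an error term
obtained by Wang.
\end{abstract}

\section{Introduction}

Many inequalities for the sizes of sumsets have counterparts for the entropy of
sums of independent random variables; see, e.g.,~\cite{ruzsa,tao}. Here the
\emph{entropy} of a discrete random variable $X$ is
\[
\Eta(X)=-\sum_x \pr(X=x)\log\pr(X=x),
\]
with logarithms to base $2$, and it plays the role of the logarithm of the size
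of a set.

For nonempty subsets $A,B$ of a prime field $\FF_p$, the Cauchy--Davenport
inequality reads $|A+B|\ge\min\{p,|A|+|B|-1\}$. Adding a set to itself therefore
gains almost one bit, unless the set is very small or very large. For entropy,
binomial distributions show that no more than half a bit can be expected.
Tao~\cite{tao} proved that half a bit is indeed gained, asymptotically, in
torsion-free groups, and Gavalakis, Goh, and
Kontoyiannis~\cite[Theorem~1.1]{ggk} established the same over $\FF_p$. The
purpose of this paper is to give a simpler proof of their theorem, which we state
with explicit constants.

\begin{theorem}\label{thmiid}
Let $0<\eps<1/2$ and put $k_\eps=K_\eps=11/\eps$. If $p$ is a prime and $X,X'$
are independent, identically distributed random variables in $\FF_p$ with
$k_\eps<\Eta(X)<\log p-K_\eps$, then
\[
\Eta(X+X')\ge \Eta(X)+\frac12-\eps .
\]
\end{theorem}

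Allowing the summands to have different distributions takes no extra work, so in
Section~3 we prove the following more general bound.

\begin{theorem}\label{thmgeneral}
Let $p$ be a prime and let $X,Y$ be independent random variables in $\FF_p$.
Suppose that $M=\max\{\Eta(X),\Eta(Y)\}$ and $D=\log p-M$ are both positive. Then
\[
\Eta(X+Y)\ge\frac{\Eta(X)+\Eta(Y)}2+\frac12
-\log\Bigl(1+\frac4M+\frac3D\Bigr).
\]
\end{theorem}

The proof in~\cite{ggk} uses Tao's Freiman-type inverse theorem for entropy and a
theorem of Tao and Vu on proper progressions to move the problem to $\ZZ^d$,
where Tao's torsion-free inequality applies. The work closest to ours, and the
simplest earlier proof that we know, is that of H.~Wang~\cite{wang}. Settling a
conjecture from~\cite{ggk}, Wang obtained the bound of Theorem~\ref{thmgeneral}
with error $O\bigl(1/M+(\log D)/D\bigr)$. Our error term is better by a logarithm
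in $D$, although its coefficient of $1/M$ is larger.

Wang's proof rests on two substantial results. One is the continuous entropy
power inequality of Shannon and Stam~\cite{shannon,stam}. The other is the
discrete rearrangement inequality of Madiman, L.~Wang, and Woo~\cite{mww}, which
builds on theorems of Lev~\cite{lev} and Pollard~\cite{pollard}. To connect them,
Wang extracts from one summand a component whose probabilities occur in equal
pairs, bounds the entropy of the remainder, estimates the entropy of the carry
modulo $p$, and controls the cost of smoothing by uniform noise.

We keep the idea of rearranging, but pass from $\FF_p$ directly to $\RR$. A real
interval of any length can be centred at the origin, whereas an interval of
integers can be centred only if its size is odd. So no pairing is needed, and
both rearranged summands are exactly symmetric. For symmetric summands the half
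bit follows in one line from subadditivity, as in the work of L.~Wang and
Madiman~\cite{wm} on continuous rearrangements, and the Shannon--Stam inequality
is not needed either. The new ingredient is the comparison between $\FF_p$ and
$\RR$ in Lemma~\ref{lemsets}, where discreteness and wrap-around are both paid
for by lengthening a single interval. We prove it from scratch in Section~2.

\paragraph{Definitions and notation.}
Throughout, $p$ is a prime. We write $t_+=\max\{t,0\}$, and $I_a=[-a/2,a/2]$
denotes the centred real interval of length $a$. The \emph{differential entropy}
of a random vector $W$ with density $f$ is $h(W)=-\int f\log f$. All densities
below are bounded and have bounded support, so all differential entropies are
finite.

Only textbook properties of entropy~\cite{ct} are used. In the discrete case
these are the chain rule and the fact that conditioning does not increase
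entropy, which gives
\begin{equation}\label{eqmax}
\Eta(X+Y)\ge\max\{\Eta(X),\Eta(Y)\}
\end{equation}
for independent $X,Y$. In the continuous case they are subadditivity,
$h(U,V)\le h(U)+h(V)$, with equality for independent $U,V$; the rule
$h(LW)=h(W)+\log|\det L|$ for invertible linear maps $L$; and Gibbs' inequality,
$h(W)\le\ex\log\bigl(1/q(W)\bigr)$ for every probability density $q$.

\section{Subsets of prime fields and real intervals}

In this section we compare the number
\[
\nu(A,B,C)=\bigl|\{(x,y)\in A\times B: x+y\in C\}\bigr|,
\]
where $A,B,C\subseteq\FF_p$, with its continuous counterpart
\[
\Lambda(a,b,\ell)=\operatorname{area}\{(u,v)\in I_a\times I_b: u+v\in I_\ell\}.
\]
The function $\Lambda$ is symmetric in its three arguments, because the maps
$(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u,-u-v)$ preserve area. Also,
$\Lambda(a,b,\ell)=\int_{I_\ell}T_{a,b}$, where
\[
T_{a,b}(x)=(\one_{I_a}*\one_{I_b})(x)
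=\min\Bigl\{a,\,b,\,\Bigl(\frac{a+b}2-|x|\Bigr)_+\Bigr\}.
\]
Cutting this trapezoid at a height $s$ with $0<s<\min\{a,b\}$ leaves the two
trapezoids $\min\{T_{a,b},s\}=T_{a+b-s,s}$ and $(T_{a,b}-s)_+=T_{a-s,b-s}$. Hence
\begin{equation}\label{eqcut}
\Lambda(a,b,\ell)=\Lambda(a+b-s,s,\ell)+\Lambda(a-s,b-s,\ell).
\end{equation}
The count $\nu$ obeys the same recursion:
\begin{equation}\label{eqsplit}
\nu(A,B,C)=\nu(A\cup B,A\cap B,C)+\nu(A\setminus B,B\setminus A,C).
\end{equation}
Indeed, swapping the coordinates of the pairs in $(A\cap B)\times(B\setminus A)$
does not change their sums, and it turns $A\times B$ into the disjoint union of
$(A\cup B)\times(A\cap B)$ and $(A\setminus B)\times(B\setminus A)$.

Induction by means of~\eqref{eqsplit} is the classical route to Pollard's
theorem~\cite{pollard}; see~\cite{ci} for related Riesz--Sobolev inequalities on
connected groups. Together with~\eqref{eqcut}, it leaves only two extreme cases
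to check. The lengths
\[
\ell_c=c+\max\{1,c^2/p\},\qquad c=1,\ldots,p,
\]
are chosen to accommodate both of them. Note that $c+1\le\ell_c\le2c$.

\begin{lemma}\label{lemsets}
If $A,B,C$ are nonempty subsets of $\FF_p$ of sizes $a,b,c$, then
\[
\nu(A,B,C)\le\Lambda(a,b,\ell_c).
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_c$. We induct on $\min\{a,b\}$, and assume by symmetry that
$b\le a$.

Suppose that $b=1$. Since $\ell\ge c+1$, we have $T_{1,\ell}=1$ on $I_c$, so
\[
\Lambda(a,1,\ell)=\int_{I_a}T_{1,\ell}\ge\min\{a,c\}\ge\nu(A,B,C).
\]

Suppose that $a=p$, so that $\nu(A,B,C)=bc$. The ratio $\Lambda(p,b,\ell)/b$ is
the mean of $T_{p,\ell}$ over $I_b$. It is nonincreasing in $b$, because
$T_{p,\ell}(x)$ is a nonincreasing function of $|x|$. Using $\ell\le2c\le2p$, we
get
\[
\frac{\Lambda(p,b,\ell)}b\ge\frac{\Lambda(p,p,\ell)}p
=\frac1p\int_{I_\ell}(p-|x|)\,dx
=\ell-\frac{\ell^2}{4p}\ge\ell-\frac{c^2}p\ge c .
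\]

Finally, suppose that $2\le b\le a<p$, and pick distinct $y,y'\in B$. As $y'-y$
generates the additive group of $\FF_p$ and $A\ne\FF_p$, some $x\in A$ has
$x+y'-y\notin A$. Translate both $B$ and $C$ by $x-y$, which does not change
$\nu(A,B,C)$. Now $B$ contains $x$ and $x+y'-y$, so $s=|A\cap B|$ satisfies
$0<s<b$. The induction hypothesis therefore applies to both terms on the right
of~\eqref{eqsplit}, and by~\eqref{eqcut} the two bounds add up to
$\Lambda(a,b,\ell)$.
\end{proof}

\section{From intervals to the entropy power inequality}

To apply Lemma~\ref{lemsets} to a random variable $X$ in $\FF_p$, we write its
law as a mixture of uniform laws. List the elements of $\FF_p$ as
$x_1,\ldots,x_p$ so that the probabilities $f_j=\pr(X=x_j)$ are nonincreasing,
and put $f_{p+1}=0$. Let $N_X$ be a random integer with
\[
\pr(N_X=n)=n(f_n-f_{n+1}),\qquad n=1,\ldots,p;
\]
these numbers sum to $\sum_jf_j=1$. Since $\sum_{n\ge j}(f_n-f_{n+1})=f_j$, we
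may assume that, given $N_X=n$, the variable $X$ is uniform on
$\{x_1,\ldots,x_n\}$.

Let $X^*$ be a real random variable that, given $N_X=n$, is uniform on $I_n$. By
the same telescoping sum, its density equals $f_j$ on $I_j\setminus I_{j-1}$, a
set of measure $1$. Thus $X^*$ is symmetric about $0$, and
\begin{equation}\label{eqstar}
h(X^*)=\Eta(X),\qquad \ex|X^*|=\tfrac14\ex N_X .
\end{equation}
For independent $X$ and $Y$, we take the triples $(X,N_X,X^*)$ and $(Y,N_Y,Y^*)$
to be independent.

\begin{proposition}\label{propmain}
Let $X,Y$ be independent random variables in $\FF_p$, and let
$\alpha=\max_y\pr(Y=y)$. Then
\[
\Eta(X+Y)\ge\frac{\Eta(X)+\Eta(Y)}2+\frac12
-\log\Bigl(1+2\alpha+\frac{\ex N_X+\ex N_Y}p\Bigr).
\]
\end{proposition}

\begin{proof}
Let $W=X^*+Y^*$. As $Y^*$ is symmetric, $X^*-Y^*$ has the same law as $W$. The
map $(u,v)\mapsto(u+v,u-v)$ has determinant $-2$, so~\eqref{eqstar} and
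subadditivity give
\begin{equation}\label{eqhalf}
\Eta(X)+\Eta(Y)+1=h(X^*+Y^*,X^*-Y^*)\le2h(W).
\end{equation}

It remains to bound $h(W)$ from above. List the elements of $\FF_p$ as
$z_1,\ldots,z_p$ so that the probabilities $\rho_j=\pr(X+Y=z_j)$ are
nonincreasing, and define $R$ by $X+Y=z_R$. Let $J$ be the least $j\ge1$ with
$W\in I_{\ell_j}$, which exists since $|W|\le p$ and $\ell_p=2p$. Conditioning on
$(N_X,N_Y)$ and applying Lemma~\ref{lemsets} with $C=\{z_1,\ldots,z_c\}$ gives
\[
\pr(R\le c)\le\ex\frac{\Lambda(N_X,N_Y,\ell_c)}{N_XN_Y}=\pr(J\le c),
\qquad c=1,\ldots,p .
\]
So $J$ is stochastically smaller than $R$. Since $\rho_j$ is nonincreasing in
$j$, it follows that $\rho_J>0$ almost surely and
\[
\ex\log\frac1{\rho_J}\le\ex\log\frac1{\rho_R}=\Eta(X+Y).
\]
Put $\ell_0=0$ and $w_j=\ell_j-\ell_{j-1}$. Apply Gibbs' inequality with the
probability density that equals $\rho_j/w_j$ on
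$I_{\ell_j}\setminus I_{\ell_{j-1}}$, and then Jensen's inequality, to obtain
\begin{equation}\label{eqgibbs}
h(W)\le\ex\log\frac{w_J}{\rho_J}\le\Eta(X+Y)+\log\ex w_J .
\end{equation}

If $J=1$, then $w_J=2$ and $|W|\le1$. If $J\ge2$, then $w_J\le1+2J/p$ and
$J\le\ell_{J-1}<2|W|$. Consequently,
\[
\ex w_J\le1+\pr(|W|\le1)+\frac{4\ex|W|}p
\le1+2\alpha+\frac{\ex N_X+\ex N_Y}p,
\]
where we used~\eqref{eqstar} and the fact that the density of $Y^*$, and hence
that of $W$, is at most $\alpha$. Combining this with~\eqref{eqhalf}
and~\eqref{eqgibbs} completes the proof.
\end{proof}

The last lemma shows that the error terms in Proposition~\ref{propmain} are small
unless the sum gains a lot of entropy anyway. Its first part is a known estimate,
versions of which appear in~\cite{hat}, \cite[Proposition~5.1]{ggk},
and~\cite{wang}. Its second part is a variant of the tail bound
in~\cite[Lemma~4.1]{wang}.

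\begin{lemma}\label{lemerrors}
With $X$, $Y$, and $\alpha$ as in Proposition~\ref{propmain},
\begin{align}
\alpha\Eta(X)&\le\Eta(X+Y)-\Eta(Y)+1,\label{eqatom}\\
\frac{\ex N_Y}p\bigl(\log p-\Eta(X)\bigr)&\le\Eta(X+Y)-\Eta(X)+1.\label{eqtail}
\end{align}
\end{lemma}

\begin{proof}
Let $\pr(Y=y)=\alpha$. Conditioning on whether $Y=y$, and then
using~\eqref{eqmax} and the chain rule, we have
\[
\Eta(X+Y)\ge\alpha\Eta(X)+(1-\alpha)\Eta(Y\mid Y\ne y)
\ge\alpha\Eta(X)+\Eta(Y)-1,
\]
where the conditional term is omitted if $\alpha=1$. This is~\eqref{eqatom}.

Given $N_Y=n$, the variable $Y$ is uniform on $n$ points, so by~\eqref{eqmax} the
entropy of $X+Y$ is at least $\max\{\Eta(X),\log n\}$. With $t=n/p\in(0,1]$, this
yields
\begin{align*}
\Eta(X+Y\mid N_Y=n)&\ge(1-t)\Eta(X)+t\log n\\
&=\Eta(X)+t\bigl(\log p-\Eta(X)\bigr)+t\log t .
\end{align*}
Since $t\log t\ge-1$, averaging over $N_Y$ gives~\eqref{eqtail}.
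\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thmiid} and~\ref{thmgeneral}]
For Theorem~\ref{thmgeneral}, assume by symmetry that $\Eta(X)=M$. The numbers
$u=\Eta(X+Y)-\Eta(X)$ and $v=\Eta(X+Y)-\Eta(Y)$ are nonnegative, and we may assume
that $u+v<1$, as otherwise there is nothing to prove. Then~\eqref{eqatom} gives
$\alpha\le2/M$. Both $\log p-\Eta(X)$ and $\log p-\Eta(Y)$ are at least $D$,
so~\eqref{eqtail} and the same bound with $X$ and $Y$ interchanged give
\[
\frac{\ex N_X+\ex N_Y}p\le\frac{u+v+2}D\le\frac3D .
\]
Substituting these estimates into Proposition~\ref{propmain} proves
Theorem~\ref{thmgeneral}.

For Theorem~\ref{thmiid}, take $Y=X'$. Then $M$ and $D$ exceed $11/\eps$, and the
error term is at most $\log(1+7\eps/11)\le(7\eps/11)\log e<\eps$.
\end{proof}

\paragraph{Torsion-free groups.}
Tao's inequality, which is an input to the proof in~\cite{ggk}, is here a
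consequence. So is Wang's extension of it to different distributions. We record
both for finitely supported random variables.

\begin{corollary}
Let $X,Y$ be independent, finitely supported random variables in a torsion-free
abelian group, with $M=\max\{\Eta(X),\Eta(Y)\}>0$. Then
\[
\Eta(X+Y)\ge\frac{\Eta(X)+\Eta(Y)}2+\frac12-\log\Bigl(1+\frac4M\Bigr).
\]
\end{corollary}

\begin{proof}
The union $S$ of the supports of $X$, $Y$, and $X+Y$ is finite, so it generates a
subgroup that we may identify with $\ZZ^d$. For a large integer $m$, the
homomorphism $(n_1,\ldots,n_d)\mapsto\sum_in_im^i$ is injective on $S$, and it
remains so after reduction modulo any sufficiently large prime $p$. The resulting
map to $\FF_p$ preserves all three entropies. Apply Theorem~\ref{thmgeneral} and
let $p\to\infty$.
\end{proof}

\end{document}
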